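\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\renewcommand\P{\operatorname{\mathbb P{}}}
\newcommand\E{\operatorname{\mathbb E{}}}
\newcommand\Var{\operatorname{Var}}
\newcommand\cT{\mathcal T}
\newcommand\cF{\mathcal F}
\newcommand\tn{\cT_n}
\newcommand\tnv{\cT_{n,v}}
\newcommand\ga{\alpha}
\newcommand\gb{\beta}
\newcommand\gd{\delta}
\newcommand\gs{\sigma}
\newcommand\gG{\Gamma}
\newcommand\ii{\mathrm i}
\newcommand\dd{\,\mathrm d}
\newcommand\dto{\overset{\mathrm d}{\longrightarrow}}

\title[A martingale proof for the shape functional and sums of powers]
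{Conditioned Galton--Watson trees:\\
A martingale proof of the normal limits for the shape functional
and for sums of powers of subtree sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Conditioned Galton--Watson tree, additive functional,
shape functional, subtree sizes, martingale central limit theorem}
\subjclass[2020]{Primary: 05C05; Secondary: 60F05, 60C05, 60G42}

\begin{document}

\begin{abstract}
Let $X_n(\ga)$ be the sum of the $\ga$th powers of the fringe subtree sizes
in a critical Galton--Watson tree conditioned to have $n$ vertices.
Fill, Janson and Wagner proved that $X_n(\ga)$, for $\Re\ga\le0$ and
$\ga\ne0$, and the shape functional $X_n'(0)$ are asymptotically normal, with
convergence of all moments, if the offspring distribution has a moment of
order $2+\gd$. Their proof consists of three inductions on the order of the
moments, each using singularity analysis.

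We prove the same theorems, under the same assumption, by one short argument
without generating functions. Revealing the subtree sizes from the root
downwards gives a martingale whose conditional variance is again a sum over
subtree sizes, and this sum obeys a law of large numbers. For $\Re\ga=0$ the
limiting variance appears as an integral of a square, and the asymptotic
independence for different $\ga$ follows from the same calculation.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{S:intro}

This paper revisits the work of Fill, Janson and Wagner \cite{FJW}.
Let $\cT$ be a Galton--Watson tree whose offspring distribution $\xi$ satisfies
\begin{equation}\label{ass}
\E\xi=1,\qquad \gs^2:=\Var\xi>0,\qquad
\E\xi^{2+\gd}<\infty\quad\text{for some }\gd>0,
\end{equation}
and let $\tn$ be $\cT$ conditioned to have $n$ vertices. A vertex $v$ and its
descendants form the fringe subtree $\tnv$. We study
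\begin{equation}
X_n(\ga):=\sum_{v\in\tn}|\tnv|^\ga\quad(\ga\in\mathbb C),
\qquad
X_n'(0)=\sum_{v\in\tn}\log|\tnv|;
\end{equation}
the second sum is called the \emph{shape functional}. The centering constants
are $\mu(\ga):=\E|\cT|^\ga$ and $\mu':=\E\log|\cT|$.

Fill and Janson \cite{FJ} showed that $X_n(\ga)$ has a normal limit when
$\Re\ga<0$ and a non-normal one when $\Re\ga>0$. The mean and variance of the
shape functional were studied by Fill \cite{Fill} and by Meir and Moon
\cite{MM}. Its asymptotic normality was proved for labelled trees by Pittel
\cite{Pittel}, for binary trees by Fill and Kapur \cite{FK}, and for ordered
trees by Caracciolo, Erba and Sportiello \cite{CES}. The general results are
the following three theorems, which are the main results of \cite{FJW}.
Our purpose is to give them a simpler proof.

\begin{theorem}[{\cite[Theorem 1.3]{FJW}}]\label{Tshape}
Under \eqref{ass}, we have, with convergence of all moments,
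\begin{equation}
\frac{X_n'(0)-\mu'n}{\sqrt{n\log n}}\dto
N\bigl(0,\,4(1-\log2)\gs^{-2}\bigr).
\end{equation}
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.4]{FJW}}]\label{Timag}
Let $t\ne0$ be real. Under \eqref{ass}, we have, with convergence of all
moments,
\begin{equation}
\frac{X_n(\ii t)-\mu(\ii t)n}{\sqrt{n\log n}}\dto\zeta_{\ii t}.
\end{equation}
The limit is symmetric complex normal, and
\begin{equation}\label{varit}
\E|\zeta_{\ii t}|^2
=\frac1{\sqrt\pi\,\gs^2}\Re\frac{\gG(\ii t-\frac12)}{\gG(\ii t)}>0.
\end{equation}
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.5]{FJW}}]\label{Tneg}
Let $\Re\ga<0$. Under \eqref{ass}, we have, with convergence of all moments,
\begin{equation}
\frac{X_n(\ga)-\mu(\ga)n}{\sqrt n}\dto\widehat X(\ga).
\end{equation}
The limit is centered complex normal, and $\E|\widehat X(\ga)|^2>0$.
\end{theorem}

The law of $\widehat X(\ga)$ depends on $\xi$ and is described in
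Section~\ref{S:neg}. The proof also yields the next theorem, which is
\cite[Theorem 4.2]{FJW} with the shape functional added.

\begin{theorem}\label{Tjoint}
The convergence in Theorem~\ref{Tshape} and that in Theorem~\ref{Timag}, for
any finite number of distinct $t>0$, hold jointly, with independent limits.
\end{theorem}

\begin{remark}
For complex variables, ``all moments'' includes the mixed moments of the
variable and its conjugate. In particular the first moments converge to $0$,
so each theorem remains true if we center by the exact mean.
\end{remark}

The proofs in \cite{FJW} use the method of moments. In each of the three cases,
a singular expansion of the generating function of every moment is found by
induction, using the theory of Hadamard products from \cite{FFK}. Leading
terms cancel in two of the inductions, and a nonlinear recursion has to be
solved at the end of each.

We instead reveal, one vertex at a time, the sizes of the subtrees rooted at
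its children, and follow the conditional expectation of the functional.
The increment at a vertex with subtree size $k$ has a conditional variance
$s_k$ that depends only on $k$. We show that $\sum_v s_{|\tnv|}$ is
concentrated around
\[
n\sum_{k\le n}\P(|\cT|=k)\,s_k .
\]
This series converges when $\Re\ga<0$. For imaginary $\ga$ and for the shape
functional, its terms are asymptotic to a constant times $1/k$, which accounts
for the factor $\log n$. The martingale central limit theorem then gives
normality. Higher moments need only be bounded, and Rosenthal's inequality
does this. Apart from these two martingale results, the proof relies only on
the local limit theorem and the cycle lemma; all four are stated in
Section~\ref{S:prel}.

Several ingredients have appeared before. McDiarmid and Hayward \cite{MH} used
the martingale that exposes subtree sizes to bound large deviations for
Quicksort. The counting of fringe subtrees in Lemma~\ref{Lfringe}, and the use
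of differences of random walk probabilities to estimate the mean, follow Janson
\cite{J16}, who proved asymptotic normality for decaying toll functions.
The density $(x(1-x))^{-3/2}$ in Section~\ref{S:crit} is the known limit for
the split at the root; see Haas and Miermont \cite{HM}. Further credits are
given where they apply.

Section~\ref{S:gen} proves one limit theorem for a class of toll functions.
Theorems~\ref{Tshape}, \ref{Timag} and \ref{Tjoint} are deduced from it in
Section~\ref{S:crit}, where the variances are computed, and
Theorem~\ref{Tneg} is deduced in Section~\ref{S:neg}.

\begin{remark}
The moment of order $2+\gd$ enters twice, in \eqref{uw} and in \eqref{EV}.
We do not address the conjecture in \cite{FJW} that finite variance suffices.
\end{remark}

\section{Notation and preliminaries}\label{S:prel}

\subsection{General notation}
We may take $\gd\le1$. As in \cite{FJW}, we write the proofs for $\xi$ of
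span~$1$; Remark~\ref{Rspan} lists the changes for other spans. Put
\[
p_d:=\P(\xi=d),\qquad q_n:=\P(|\cT|=n),\qquad \kappa:=(2\pi\gs^2)^{-1/2}.
\]
Only sizes with $q_n>0$ are considered; this excludes finitely many $n$.
Trees are rooted and ordered, and the \emph{branches} of a tree are the fringe
subtrees at the children of its root.

A centered complex normal variable $\zeta$ is \emph{symmetric} if
$\E\zeta^2=0$. The forward difference in the variable $n$ is denoted by
$\nabla$, so $\nabla x_n=x_{n+1}-x_n$. The positive constants $C$ and $c$, and
those implied by $O(\cdot)$, may depend on $\xi$, on the toll function and on
fixed exponents.

\subsection{Random walks}
Let $S_n:=\sum_{i=1}^n(\xi_i-1)$, where the $\xi_i$ are independent copies of
$\xi$. By the local limit theorem \cite[Chapter VII]{Petrov},
\begin{equation}\label{llt}
\sup_x\P(S_n=x)\le Cn^{-1/2},\qquad
\P(S_n=x)\sim\kappa n^{-1/2}\quad\text{for fixed }x.
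\end{equation}
We use two standard forms of the cycle lemma; see \cite[Section 15]{J12}.
\begin{itemize}
\item[(C1)] The total size of $d\ge1$ independent copies of $\cT$ equals $N$
with probability $\frac dN\P(S_N=-d)$.
\item[(C2)] If the outdegrees of $\tn$ are listed in depth-first order and the
list is rotated uniformly at random, the result is distributed as
$(\xi_1,\dots,\xi_n)$ conditioned on $S_n=-1$.
\end{itemize}
Define
\[
u_n:=\P(S_n=0),\qquad w_n:=\P(S_n=-1),\qquad a_{n,k}:=u_{n-k}-w_n,
\]
with $u_n:=0$ for $n<0$. By (C1), $q_n=w_n/n\sim\kappa n^{-3/2}$.

\begin{lemma}\label{Lwalk}
We have $\nabla q_n=O(n^{-5/2})$. For $r\in\{0,1\}$ and $n\ge2$,
\begin{equation}\label{ank}
|\nabla^ra_{n,k}|\le C
\begin{cases}
n^{-r-1/2}(k/n)^{(1+\gd)/2},&1\le k\le n/2,\\
(|n-k|+1)^{-r-1/2},&n/2<k\le2n,\\
n^{-r-1/2},&k>2n.
\end{cases}
\end{equation}
Moreover, for $n\ge1$ and $d\ge0$,
\begin{equation}\label{gauss}
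\P(S_n=-d)\le Cn^{-1/2}e^{-cd^2/n}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi=\varphi(\theta):=\E e^{\ii\theta(\xi-1)}$. On $[-\pi,\pi]$ we have
$|\varphi|\le e^{-c\theta^2}$ and $|\varphi-1|\le C\theta^2$. We also have
$|\Im\varphi|\le C|\theta|^{2+\gd}$, because $|\sin x-x|\le C|x|^{2+\gd}$.
With $A:=\varphi^n(\varphi-1)^r$, Fourier inversion gives
\begin{equation}\label{fourier}
\nabla^ru_n=\frac1{2\pi}\int_{-\pi}^\pi A\dd\theta,\qquad
\nabla^rw_n=\frac1{2\pi}\int_{-\pi}^\pi Ae^{\ii\theta}\dd\theta.
\end{equation}
Both are thus $O(n^{-r-1/2})$ for every fixed $r\ge0$. This proves the bound
on $\nabla q_n$ and the last two cases of \eqref{ank}.

Now let $r\in\{0,1\}$. Repeated use of
$|\Im(zz')|\le|z||\Im z'|+|z'||\Im z|$ shows that
$|\Im A|\le C(n\theta^{2r}+r)|\theta|^{2+\gd}e^{-cn\theta^2}$. Therefore
\begin{equation}\label{uw}
\nabla^r(u_n-w_n)
=\frac1{2\pi}\int_{-\pi}^\pi
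\bigl((1-\cos\theta)\Re A+\sin\theta\,\Im A\bigr)\dd\theta
=O(n^{-r-1-\gd/2}).
\end{equation}
For $k\le n/2$, the difference $\nabla^r(u_{n-k}-u_n)$ is a sum of $k$ terms
that are $O(n^{-r-3/2})$. Adding \eqref{uw} gives the first case of
\eqref{ank}.

The bound \eqref{gauss} is known \cite{J06}, and quickly proved. We may assume
$n\ge2$ and $d\le n$. Since $e^x\le1+x+x^2$ for $x\le1$, we have
$\E e^{-\lambda(\xi-1)}\le e^{\gs^2\lambda^2}$ for $0\le\lambda\le1$.
Markov's inequality, with $\lambda$ a small multiple of $d/n$, gives
$\P(S_j\le-d/2)\le e^{-cd^2/n}$ for $j\le n$. If $S_n=-d$, then one of the two
halves of the walk has sum at most $-d/2$. Condition on that half and apply
\eqref{llt} to the other.
\end{proof}

\subsection{Fringe subtrees}

\begin{lemma}\label{Lfringe}
For every function $h$ on trees,
\begin{equation}\label{one}
\E\sum_{v\in\tn}h(\tnv)=\sum_{k=1}^n\frac{q_ku_{n-k}}{q_n}\E h(\cT_k).
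\end{equation}
In particular, for fixed $b>1/2$,
\begin{equation}\label{power}
\E\sum_{v\in\tn}|\tnv|^b=O(n^{b+1/2}).
\end{equation}
The expected number of ordered pairs of disjoint fringe subtrees of $\tn$ with
sizes $j$ and $k$ is at most $(1+o(1))n^2q_jq_k$, uniformly in $j$ and $k$.
\end{lemma}

\begin{proof}
The outdegree list of a tree is never a proper initial segment of that of
another. Hence the fringe subtrees equal to a given tree $T$ of size $k$
correspond to the cyclic intervals in (C2) that spell the list of $T$.
There are $n$ intervals of length $k$, and each spells this list with
probability $\P(\cT=T)u_{n-k}/w_n$. This proves \eqref{one}. The sum in
\eqref{power} is then at most
$Cn^{3/2}\sum_{k\le n}k^{b-3/2}(n-k+1)^{-1/2}=O(n^{b+1/2})$.

Let $N:=n-j-k\ge0$. Two disjoint intervals of lengths $j$ and $k$ can be placed
in $n(N+1)$ ways, and the steps outside them must sum to $1$. The expected
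number of pairs is thus $n(N+1)q_jq_k\P(S_N=1)/w_n$. By \eqref{llt},
$(N+1)\P(S_N=1)\le(\kappa+o(1))\sqrt n$ uniformly for $N\le n$, while
$w_n\sim\kappa/\sqrt n$.
\end{proof}

\subsection{The split at the root}
Let $n_1\ge n_2\ge\cdots$ be the sizes of the branches of $\tn$, followed by
zeros, and put
\[
V:=\sum_{i\ge3}\sqrt{n_i}.
\]
The next lemma will allow us to ignore all but the two largest branches.

\begin{lemma}\label{Lroot}
For fixed real $b>1/2$ and each fixed integer $p\ge2$,
\begin{align}
\E n_2^b&=O(n^{b-1/2}),\label{En2}\\
\E V^p&=O\bigl(n^{(p-1-\gd)/2}\log^pn\bigr).\label{EV}
\end{align}
The expected number of branches of size $j$ is $q_j\rho_{n-1-j}/q_n$, where
$\rho_N\sim\gs^2\kappa N^{-3/2}$ as $N\to\infty$.
\end{lemma}

\begin{proof}
The ordered list of branch sizes equals $(k_1,\dots,k_d)$, where
$\sum_i k_i=n-1$, with probability $p_dq_{k_1}\dotsm q_{k_d}/q_n$. By (C1), the
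formula in the last statement holds with $\rho_0=p_1$ and
\[
\rho_N=\frac1N\sum_{d\ge2}d(d-1)p_d\P(S_N=1-d),\qquad N\ge1.
\]
The asymptotics of $\rho_N$ follow from \eqref{llt} and dominated convergence.

Next fix $r\ge1$. For sizes $j_1,\dots,j_r\ge1$, count the $r$-tuples of
distinct indices $i_1,\dots,i_r\ge2$ with $n_{i_l}=j_l$ for all $l$. If there
is such a tuple, the remaining branches include the largest one, so their total
size $N:=n-1-\sum_lj_l$ is at least $(n-1)/(r+1)$. By (C1) and \eqref{gauss},
the expected number of tuples is at most
\begin{equation}\label{mark}
\frac{q_{j_1}\dotsm q_{j_r}}{q_n}\sum_{d>r}p_dd^r\,\frac{d-r}N\P(S_N=r-d)
\le Cq_{j_1}\dotsm q_{j_r}\sum_dp_dd^{r+1}e^{-cd^2/n}.
\end{equation}
For $r=1$ the last sum is bounded, so
$\E n_2^b\le C\sum_{j\le n}q_jj^b$, which gives \eqref{En2}. For $r\ge2$ the
last sum in \eqref{mark} is $O(n^{(r-1-\gd)/2})$, since
$\E\xi^{2+\gd}<\infty$ and $d^{r-1-\gd}e^{-cd^2/n}\le Cn^{(r-1-\gd)/2}$.

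Expand $V^p$, and replace each diagonal term $n_i^{p/2}$ by
$n_2^{1/2}n_i^{(p-1)/2}$, which is at least as large. Then $V^p$ is bounded by
a fixed number of sums $\sum\prod_{l=1}^rn_{i_l}^{e_l/2}$ over distinct
$i_1,\dots,i_r\ge2$, where $2\le r\le p$ and the $e_l$ are positive integers
with sum $p$. By \eqref{mark}, each such sum has expectation at most
\[
Cn^{(r-1-\gd)/2}\prod_{l=1}^r\sum_{j\le n}q_jj^{e_l/2}
\le Cn^{(r-1-\gd)/2}\prod_{l=1}^r\bigl(n^{(e_l-1)/2}\log n\bigr)
=Cn^{(p-1-\gd)/2}\log^rn.
\]
This proves \eqref{EV}.
\end{proof}

\subsection{Martingales}\label{SS:mart}
For each $n$, let $M_n=\sum_{i=1}^nY_{n,i}$ be a sum of real martingale
differences with respect to a filtration $(\cF_{n,i})_i$, and let
$\langle M_n\rangle:=\sum_i\E(Y_{n,i}^2\mid\cF_{n,i-1})$. We use the martingale
central limit theorem and Rosenthal's inequality in the following forms
\cite[Corollary 3.1 and Theorem 2.12]{HH}.
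\begin{itemize}
\item[(M1)] If $\langle M_n\rangle$ tends in probability to a constant
$\varsigma^2\ge0$ and $\sum_i\E Y_{n,i}^4\to0$, then
$M_n\dto N(0,\varsigma^2)$.
\item[(M2)] For $p\ge2$,
$\E|M_n|^p\le C_p\bigl(\E\langle M_n\rangle^{p/2}+\sum_i\E|Y_{n,i}|^p\bigr)$.
\end{itemize}

\section{A general toll function}\label{S:gen}

In this section, $f$ is a real or complex function on the positive integers
such that, for some $\eta$ with $0\le\eta<\gd/2$,
\begin{equation}\label{toll}
|f(k+1)-f(k)|\le Ck^{-1-\eta}.
\end{equation}
Summing, we obtain
\begin{equation}\label{toll2}
|f(k)-f(n)|\le C\min(k,n)^{-\eta}\,|\log(k/n)|.
\end{equation}
In particular $f(k)=O(\log k)$, so $\mu_f:=\sum_kq_kf(k)$ converges. Define
\[
F(T):=\sum_{v\in T}\bigl(f(|T_v|)-\mu_f\bigr),\qquad m_n:=\E F(\tn),
\]
with $m_n:=0$ if $q_n=0$, and in particular $m_0=0$. For a tree $T$ with
branch sizes $k_1,\dots,k_d$, let
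\begin{equation}\label{D}
D(T):=f(|T|)-\mu_f+m_{k_1}+\dots+m_{k_d}-m_{|T|}.
\end{equation}
Given their sizes, the branches of $\tn$ are independent conditioned
Galton--Watson trees. Hence $D(\tn)$ is the change in the conditional
expectation of $F(\tn)$ when these sizes are revealed, and $\E D(\tn)=0$.
Summing \eqref{D} over all fringe subtrees, the terms $m_k$ telescope:
\begin{equation}\label{tele}
F(T)=m_{|T|}+\sum_{v\in T}D(T_v).
\end{equation}
Finally, set
\[
s_k:=\E|D(\cT_k)|^2,\qquad \Lambda_n:=\sum_{k\le n}q_ks_k,\qquad
\ell_n:=\begin{cases}\log n,&\eta=0,\\1,&\eta>0.\end{cases}
\]
Note that $n^{-\eta}=o(\ell_n)$ in both cases.

\begin{theorem}\label{Tgen}
Let $f$ be real and satisfy \eqref{toll}, and suppose that
$\Lambda_n/\ell_n\to\varsigma^2$. Then
$F(\tn)/\sqrt{n\ell_n}\dto N(0,\varsigma^2)$, and all moments converge.
\end{theorem}

\subsection{The mean}

\begin{lemma}\label{Lmean}
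For all $j,k\ge0$, we have $|m_j-m_k|\le C|j-k|^{1/2-\eta}$.
\end{lemma}

\begin{proof}
By \eqref{one} and $nq_n=w_n$, we have $q_nm_n=\sum_{k\ge1}f(k)q_ka_{n,k}$.
The case $f=1$ shows that $\sum_kq_ka_{n,k}=0$. We may therefore subtract a
constant from $f$ after taking differences. Thus, for large $n$ and
$r\in\{0,1\}$,
\begin{equation}\label{mean}
\nabla^r(q_nm_n)=\sum_{k\ge1}\bigl(f(k)-f(n)\bigr)q_k\nabla^ra_{n,k}.
\end{equation}
By \eqref{toll2}, the three ranges in \eqref{ank} contribute at most a constant
times
\begin{gather*}
n^{-r-1-\gd/2}\sum_{k\le n/2}k^{\gd/2-\eta-1}\log\frac nk,\qquad
n^{-5/2-\eta}\sum_{n/2<k\le2n}(|n-k|+1)^{1/2-r},\\
n^{-r-1/2-\eta}\sum_{k>2n}k^{-3/2}\log\frac kn,
\end{gather*}
respectively. Each of these is $O(n^{-r-1-\eta})$. The case $r=0$ gives
$m_n=O(n^{1/2-\eta})$. The case $r=1$ then gives
$q_{n+1}\nabla m_n=\nabla(q_nm_n)-m_n\nabla q_n=O(n^{-2-\eta})$.
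Thus $\nabla m_n=O(n^{-1/2-\eta})$, and the lemma follows by summation.
\end{proof}

\subsection{The increments}
For $0\le j\le n$, define
\begin{equation}\label{G}
G_n(j):=m_j+m_{n-j}-m_n=O\bigl(\min(j,n-j)^{1/2-\eta}\bigr),
\end{equation}
where the estimate comes from Lemma~\ref{Lmean}.

\begin{lemma}\label{Linc}
For $n\ge2$ and $i\in\{1,2\}$,
\begin{equation}\label{DG}
|D(\tn)-G_n(n_i)|\le C(V+\log n).
\end{equation}
For each fixed integer $p\ge2$,
\begin{equation}\label{Dp}
\E|D(\tn)|^p=O\bigl(n^{(p-1)/2-\eta}\bigr).
\end{equation}
In particular, $s_k=O(k^{1/2-\eta})$ and $\Lambda_n=O(\ell_n)$.
\end{lemma}

\begin{proof}
By \eqref{D},
\[
D(\tn)-G_n(n_1)=f(n)-\mu_f+(m_{n_2}-m_{n-n_1})+\sum_{i\ge3}m_{n_i}.
\]
Since $n-n_1-n_2=1+\sum_{i\ge3}n_i\le1+V^2$, Lemma~\ref{Lmean} gives
\eqref{DG} for $i=1$. For $i=2$, interchange $n_1$ and $n_2$.
Now \eqref{G} and \eqref{DG} yield
$|D(\tn)|^p\le C(n_2^{p/2-\eta}+V^p+\log^pn)$, and \eqref{Dp} follows from
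Lemma~\ref{Lroot} because $\eta<\gd/2$.
\end{proof}

\subsection{The conditional variance}
Let $v_1,\dots,v_n$ be the vertices of $\tn$ in depth-first order. Let $\cF_i$
be generated by the ordered lists of branch sizes of
$\cT_{n,v_1},\dots,\cT_{n,v_i}$. Induction on $i$ gives the following property.
\begin{itemize}
\item[(B)] Given $\cF_{i-1}$, the vertices $v_i,\dots,v_n$ make up disjoint
fringe subtrees of known sizes, the first of which is $\cT_{n,v_i}$. These are
independent conditioned Galton--Watson trees.
\end{itemize}
Hence the variables $D(\cT_{n,v_i})$, $1\le i\le n$, are martingale
differences. The sum of their conditional variances is $Q(\tn)$, where
\[
Q(T):=\sum_{v\in T}s_{|T_v|}.
\]

\begin{lemma}\label{LQ}
We have $\E Q(\tn)=n\Lambda_n+o(n\ell_n)$ and $\Var Q(\tn)=o(n^2\ell_n^2)$.
Furthermore, $\E Q(\tn)^p=O(n^p\ell_n^p)$ for each fixed integer $p\ge1$.
\end{lemma}

\begin{proof}
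By \eqref{one}, \eqref{ank} and $q_ks_k=O(k^{-1-\eta})$,
\[
\E Q(\tn)-n\Lambda_n=\frac1{q_n}\sum_{k\le n}q_ks_ka_{n,k}
=O(n^{1-\eta})=o(n\ell_n).
\]
In particular, for $n\ge2$,
\begin{equation}\label{EQ}
\E Q(\cT_k)\le Ck\ell_n,\qquad k\le n.
\end{equation}

Two fringe subtrees are either disjoint or nested. By Lemma~\ref{Lfringe}, the
disjoint pairs contribute at most $(1+o(1))n^2\Lambda_n^2$ to $\E Q(\tn)^2$.
By \eqref{one}, \eqref{EQ} and \eqref{power}, the nested pairs contribute at
most
\[
2\E\sum_vs_{|\tnv|}Q(\tnv)\le C\ell_n\E\sum_v|\tnv|^{3/2-\eta}
=O(\ell_nn^{2-\eta})=o(n^2\ell_n^2).
\]
This proves the variance estimate.

For the moments we use the classical argument for the energy inequality
\cite{Garsia}. Let $A_i:=s_{|\cT_{n,v_i}|}$, which is $\cF_{i-1}$-measurable,
and let $R_i:=\sum_{j\ge i}A_j$. By (B) and \eqref{EQ},
$\E(R_i\mid\cF_{i-1})\le L:=Cn\ell_n$. Also,
\[
R_i^p=\sum_{j\ge i}(R_j^p-R_{j+1}^p)\le p\sum_{j\ge i}A_jR_j^{p-1}.
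\]
Conditioning the $j$th term on $\cF_{j-1}$, we obtain by induction on $p$ that
$\E(R_i^p\mid\cF_{i-1})\le p!\,L^p$ for all $i$. Now take $i=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tgen}]
Let $Y_{n,i}:=D(\cT_{n,v_i})/\sqrt{n\ell_n}$ and $M_n:=\sum_iY_{n,i}$.
By \eqref{tele} and Lemma~\ref{Lmean}, $F(\tn)/\sqrt{n\ell_n}-M_n$ is
deterministic and tends to $0$. By Lemma~\ref{LQ},
$\langle M_n\rangle=Q(\tn)/(n\ell_n)$ tends to $\varsigma^2$ in probability and
has bounded moments of every order. For even $p\ge4$, \eqref{one}, \eqref{Dp}
and \eqref{power} give
\[
\sum_i\E|Y_{n,i}|^p
\le\frac C{(n\ell_n)^{p/2}}\E\sum_v|\tnv|^{(p-1)/2-\eta}
=O\bigl(n^{-\eta}\ell_n^{-p/2}\bigr)=o(1).
\]
Thus (M1) gives convergence in distribution. By (M2) all moments of $M_n$ are
bounded, so they converge by uniform integrability.
\end{proof}

\section{The shape functional and imaginary powers}\label{S:crit}

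It remains to compute $\varsigma^2$. In this section $\ga$ and $\gb$ are purely
imaginary, possibly $0$. We treat both cases at once by using the toll functions
\[
f_\ga(x):=\int_1^xy^{\ga-1}\dd y=
\begin{cases}(x^\ga-1)/\ga,&\ga\ne0,\\ \log x,&\ga=0.\end{cases}
\]
They satisfy \eqref{toll} with $\eta=0$. We mark the corresponding quantities
from Section~\ref{S:gen} with $\ga$. Thus
\begin{equation}\label{FX}
F_0(\tn)=X_n'(0)-\mu'n,\qquad \ga F_\ga(\tn)=X_n(\ga)-\mu(\ga)n.
\end{equation}

\subsection{The mean}
The following asymptotics are known \cite{FJ,FJW}; here we read them off from
\eqref{mean}.

\begin{lemma}\label{Lmeancrit}
We have $m_{\ga,n}=(c_\ga+o(1))n^{1/2+\ga}$, where
\begin{equation}\label{c}
c_\ga:=\frac{\gG(\ga-\frac12)}{\sqrt2\,\gs\,\gG(\ga+1)}\ne0.
\end{equation}
\end{lemma}

\begin{proof}
Since $f_\ga(k)-f_\ga(n)=n^\ga f_\ga(k/n)$, \eqref{mean} with $r=0$ reads
\[
n^{1-\ga}q_nm_{\ga,n}
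=\frac1n\sum_{k\ge1}f_\ga(k/n)\,(n^{3/2}q_k)\,(n^{1/2}a_{n,k}).
\]
Put $x=k/n$. In the three ranges of \eqref{ank}, the summand is bounded by a
constant times $x^{\gd/2-1}|\log x|$, $1$ and $x^{-3/2}\log x$, respectively.
By \eqref{llt} and dominated convergence, the right-hand side tends to
$\kappa^2I(\ga)$, where
\[
I(\ga):=\int_0^\infty f_\ga(x)\,\omega(x)\dd x,\qquad
\omega(x):=x^{-3/2}\bigl(\mathbf 1_{\{x<1\}}(1-x)^{-1/2}-1\bigr).
\]
For $|\Re z|<1/2$,
\[
\int_0^\infty x^z\omega(x)\dd x
=\int_0^1x^{z-3/2}\bigl((1-x)^{-1/2}-1\bigr)\dd x+\frac1{z-\frac12}
=\frac{\sqrt\pi\,\gG(z-\frac12)}{\gG(z)}.
\]
The last equality is Euler's beta integral when $\Re z>1/2$, and it extends by
analytic continuation. The value at $z=0$ is $0$. Hence
$I(\ga)=\sqrt\pi\,\gG(\ga-\frac12)/\gG(\ga+1)$ for $\ga\ne0$, and by continuity
also for $\ga=0$. Finally, $q_n\sim\kappa n^{-3/2}$ and $\kappa I(\ga)=c_\ga$.
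\end{proof}

\subsection{The second moment}
Let $g_\ga(x):=x^{1/2+\ga}+(1-x)^{1/2+\ga}-1$, and note that
$|g_\ga(x)|^2\le Cx(1-x)$ on $(0,1)$. Define
\begin{equation}\label{K}
J(\ga,\gb):=\int_0^1\frac{g_\ga(x)g_\gb(x)}{(x(1-x))^{3/2}}\dd x,\qquad
K(\ga,\gb):=\frac{c_\ga c_\gb}{4\pi}J(\ga,\gb).
\end{equation}

\begin{lemma}\label{Lcov}
We have
$q_n\E\bigl[D_\ga(\tn)D_\gb(\tn)\bigr]=\bigl(K(\ga,\gb)+o(1)\bigr)n^{\ga+\gb-1}$.
\end{lemma}

\begin{proof}
Write $U:=V+\log n$. We apply \eqref{DG} to the two largest branches and
\eqref{G} to the others, and find
\[
\Bigl|D_\ga(\tn)D_\gb(\tn)
-\frac12\sum_{i\ge1}G_{\ga,n}(n_i)G_{\gb,n}(n_i)\Bigr|
\le CU(\sqrt{n_2}+U).
\]
By Lemma~\ref{Lroot}, $\E U^2=o(\sqrt n)$ and $\E n_2=O(\sqrt n)$, so the
right-hand side has expectation $o(\sqrt n)$ by the Cauchy--Schwarz inequality.
The last part of Lemma~\ref{Lroot} now gives
\[
\E\bigl[D_\ga(\tn)D_\gb(\tn)\bigr]
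=\frac12\sum_{j=1}^{n-1}G_{\ga,n}(j)G_{\gb,n}(j)\frac{q_j\rho_{n-1-j}}{q_n}
+o(\sqrt n).
\]
The $j$th term is $O(\min(j,n-j)^{-1/2})$ by \eqref{G}. If $j/n\to x\in(0,1)$,
then Lemmas~\ref{Lmeancrit} and \ref{Lroot} show that
\[
n^{-1/2-\ga}G_{\ga,n}(j)\to c_\ga g_\ga(x),\qquad
n^{3/2}\frac{q_j\rho_{n-1-j}}{q_n}\to\frac{\gs^2\kappa}{(x(1-x))^{3/2}}.
\]
By dominated convergence, the sum over $j$ is
$(\gs^2\kappa c_\ga c_\gb J(\ga,\gb)+o(1))n^{1/2+\ga+\gb}$.
Multiply by $q_n/2$ and use $\gs^2\kappa^2=1/(2\pi)$.
\end{proof}

\begin{lemma}\label{Lconst}
We have $K(\ga,-\ga)>0$. Moreover, $K(0,0)=4(1-\log2)\gs^{-2}$, and
\[
|\ga|^2K(\ga,-\ga)
=\frac1{\sqrt\pi\,\gs^2}\Re\frac{\gG(\ga-\frac12)}{\gG(\ga)},\qquad\ga\ne0.
\]
\end{lemma}

\begin{proof}
Positivity is immediate from \eqref{K}, since $c_{-\ga}=\overline{c_\ga}\ne0$,
$g_{-\ga}=\overline{g_\ga}$ and $g_\ga(1/2)\ne0$.

For $\ga=0$ we have $c_0^2=2\pi\gs^{-2}$, and the substitution
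$\sqrt x=2y/(1+y^2)$ gives
\[
J(0,0)=4\int_0^1\frac{1+y^2}{(1+y)^2}\dd y=8(1-\log2).
\]

Let $\ga\ne0$, put $\gamma:=\frac12+\ga$, and let $B$ be the beta function.
For $\Re z>0$, expanding the square gives
\begin{multline*}
\int_0^1|g_\ga(x)|^2(x(1-x))^{z-1}\dd x\\
=2B(z,z)+2B(z+\gamma,z+\bar\gamma)-2B(z+\gamma,z)-2B(z+\bar\gamma,z).
\end{multline*}
The integral is analytic for $\Re z>-1$, so the identity extends to
$z=-\frac12$. There the first two terms vanish, because $1/\gG$ vanishes at
$-1$ and $0$. Hence
\[
J(\ga,-\ga)=-4\Re B(\ga,-\tfrac12)
=8\sqrt\pi\,\Re\frac{\gG(\ga)}{\gG(\ga-\frac12)}.
\]
With $W:=\gG(\ga-\frac12)/\gG(\ga)$ we have $|\ga c_\ga|^2=|W|^2/(2\gs^2)$, and
the formula follows from $|W|^2\Re(1/W)=\Re W$.
\end{proof}

\subsection{Joint distributions}

\begin{proof}[Proof of Theorems~\ref{Tshape}, \ref{Timag} and \ref{Tjoint}]
Let $\mathcal A$ be a finite set of imaginary numbers with
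$\mathcal A=-\mathcal A$, and let $\lambda_\ga$, $\ga\in\mathcal A$, be complex
numbers with $\lambda_{-\ga}=\overline{\lambda_\ga}$. The toll function
$f:=\sum_\ga\lambda_\ga f_\ga$ is real and satisfies \eqref{toll} with
$\eta=0$. Since $D$ depends linearly on $f$, Lemma~\ref{Lcov} gives
\[
q_ks_k=\sum_{\ga,\gb}\lambda_\ga\lambda_\gb K(\ga,\gb)k^{\ga+\gb-1}+o(1/k).
\]
For real $\tau\ne0$, comparison with an integral shows that
$\sum_{k\le n}k^{\ii\tau-1}=O(1)$. Only the terms with $\gb=-\ga$ therefore
survive in the limit, and
\begin{equation}\label{lim}
\frac{\Lambda_n}{\log n}\to\sum_{\ga}|\lambda_\ga|^2K(\ga,-\ga).
\end{equation}

Let $Z_0$ and $Z_{\ii t}$, $t>0$, be independent centered normal variables with
$\E|Z_\ga|^2=K(\ga,-\ga)$, where $Z_0$ is real and the others are symmetric
complex. Put $Z_{-\ii t}:=\overline{Z_{\ii t}}$. The limit in \eqref{lim} is
the variance of $\sum_\ga\lambda_\ga Z_\ga$. By Theorem~\ref{Tgen} and the
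Cram\'er--Wold device, $F_\ga(\tn)/\sqrt{n\log n}\dto Z_\ga$ jointly for
$\ga\in\mathcal A$. Theorem~\ref{Tgen} also bounds all moments of the real and
imaginary parts, so all mixed moments converge. The three theorems now follow
from \eqref{FX} and Lemma~\ref{Lconst}, with $\zeta_{\ii t}:=\ii tZ_{\ii t}$.
\end{proof}

\section{Negative real part}\label{S:neg}

Here no asymptotics for $s_k$ are needed.

\begin{proof}[Proof of Theorem~\ref{Tneg}]
The toll function $k^\ga$ satisfies \eqref{toll} with
$\eta:=\min(-\Re\ga,\gd/4)>0$. Let $F$ and $D$ refer to this toll function, so
that $F(\tn)=X_n(\ga)-\mu(\ga)n$. For the unconditioned tree, $\E D(\cT)=0$,
and $\E|D(\cT)|^2=\sum_kq_ks_k<\infty$ by Lemma~\ref{Linc}. Let
$\widehat X(\ga)$ be the centered complex normal variable whose real and
imaginary parts have the same covariance matrix as those of $D(\cT)$.

For $\lambda\in\mathbb C$, Theorem~\ref{Tgen} applies to the real toll function
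$\Re(\lambda k^\ga)$, with
\[
\varsigma^2=\E\bigl(\Re(\lambda D(\cT))\bigr)^2
=\Var\Re\bigl(\lambda\widehat X(\ga)\bigr).
\]
As in Section~\ref{S:crit}, it follows that $F(\tn)/\sqrt n\dto\widehat X(\ga)$
with all mixed moments.

If $\E|\widehat X(\ga)|^2=0$, then $D$ vanishes on every tree of positive
probability. By \eqref{tele}, the value of $F$ on such a tree then depends only
on its size. The example in \cite[Lemma 5.3]{FJW} rules this out, as follows.
Choose $d\ge2$ with $p_d>0$, and consider trees with three vertices of
outdegree $d$ and all other vertices leaves. The three vertices may form a
path starting at the root, or they may be the root and two of its children.
Both trees have size $3d+1$ and positive probability. Their values of $F$
differ by $(2d+1)^\ga-(d+1)^\ga$, which is nonzero because the two powers have
different moduli.
\end{proof}

\begin{remark}\label{Rspan}
Suppose that $\xi$ has span $h>1$, so that all tree sizes are
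$\equiv1\pmod h$. In \eqref{fourier}, replace $\frac1{2\pi}\int_{-\pi}^{\pi}$
by $\frac h{2\pi}\int_{-\pi/h}^{\pi/h}$. The new integrals obey the same
estimates for all $n$, and they give the probabilities $u_{n-k}$ and $w_n$ when
$n\equiv k\equiv1\pmod h$. In Lemma~\ref{Lmean}, take differences with step
$h$, and extend $m_n$ to be constant between consecutive possible sizes.
The asymptotic formulas for $\P(S_n=x)$, $q_n$ and $\rho_N$ gain a factor $h$
on the relevant residue classes, while each sum over sizes runs over a single
residue class. These two effects cancel in $c_\ga$ and in \eqref{lim}, and the
rest of the proof is unchanged.
\end{remark}

\end{document}
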